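# Five-Loop Logarithmic Corrections to the Spin Correlations of the Frustrated Spin-1/2 Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A marginally irrelevant operator multiplies the alternating correlation function of the spin-1/2 chain by an asymptotic series in a running coupling $g\sim1/\ln r$. Published calculations give this series through relative order $g^3$ on the infinite chain and through order $g$ on a ring. We derive it in closed form through order $g^4$, for every ratio of distance to ring length and every next-nearest-neighbor coupling $J_2$ in the gapless phase. The calculation rests on the finite-size triplet gap, which we obtain through order $g^5$. We also find the exact first-order dependence of the two nonuniversal constants on $J_2$: the amplitude changes by the factor $1-(\pi^2-8)J_2/J$, and the length inside the logarithm by $1-\pi^2J_2/J$.

---

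The antiferromagnetic spin-1/2 chain is the standard testing ground for logarithmic corrections at a critical point. Field theory predicts that its alternating correlations decay as $\sqrt{\ln r}/r$ [1]. Eggert [2] confirmed this on rings of $L\le32$ sites by fixing $r=L/2$ and tuning the marginal operator with a second-neighbor coupling $J_2$. His analysis used the leading logarithm, with an amplitude and a length fitted for each $J_2$.

More is now known. For $J_2=0$ the amplitude was found exactly [3,4], and Lukyanov and Terras [5] expanded the correlation function of the infinite chain through third order in the marginal coupling. Barzykin and Affleck [6] treated the ring to first order. At that order the ring is equivalent to the infinite chain at the chord distance, and they left open what happens beyond it. We know of no published fourth-order result in either geometry, and of no exact result for the dependence of the two constants on $J_2$.

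In this paper we obtain both. A conformal map expresses the correlation function through a finite-size gap and a response function. The gap follows from closed-form integrals for the anisotropic chain, combined with SU(2) symmetry. As in Refs. [3–6], we work in renormalization-group-improved perturbation theory. The results are asymptotic expansions within the usual continuum description, not mathematical theorems about the lattice model.

We consider

$$H=J\sum_j \mathbf S_j\cdot\mathbf S_{j+1}+J_2\sum_j\mathbf S_j\cdot\mathbf S_{j+2},\qquad J>0,\tag{1}$$

on a ring of even length $L$, for $J_2<J_2^{\rm crit}\approx0.241167J$ [2]. At low energies this is the SU(2)$_1$ Wess-Zumino-Witten model perturbed by $-g\,\mathbf J\cdot\bar{\mathbf J}$. We define the coupling at length $\ell$ as in Refs. [4,5,7]:

$$\frac1g+\frac12\ln g=t\equiv\ln\frac{\ell}{\ell_0},\qquad \dot g\equiv\frac{dg}{dt}=-\frac{g^2}{1-g/2}.\tag{2}$$

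Let $(-1)^rG$ be the alternating part of $\langle S^z_0S^z_r\rangle$. Put $\theta=2\pi r/L$ and $d=(L/\pi)\sin(\theta/2)$, so that the infinite chain has $\theta=0$ and $d=r$. Our main result is

$$G=\frac{\mathcal A}{d\sqrt g}\exp\left[\frac{3g}{8}-\frac{g^2}{32}+f_3(\theta)g^3+f_4(\theta)g^4+O(g^5)\right],\qquad g=g(d),\tag{3}$$

with the universal functions

$$\begin{aligned}f_3&=\tfrac{3}{128}+\tfrac{5}{32}\zeta_3+\tfrac14C_3(\theta),\\ f_4&=-\tfrac{95}{3072}+\tfrac{347}{768}\zeta_3+\tfrac{13}{32}C_3(\theta)+\tfrac5{16}C_2(\theta)^2.\end{aligned}\tag{4}$$

Here $\zeta_k=\zeta(k)$, $C_2=\sum_{n\ge1}n^{-2}\sin n\theta$ and $C_3=\sum_{n\ge1}n^{-3}\cos n\theta$. Corrections suppressed by powers of $1/d$ are omitted. With $\delta=J_2/J$ and Euler's constant $\gamma_E$, the two constants are

$$\mathcal A=\frac{1-(\pi^2-8)\delta+O(\delta^2)}{(2\pi)^{3/2}},\qquad \ell_0=\frac{e^{-\gamma_E}}{2\sqrt{2\pi}}\left[1-\pi^2\delta+O(\delta^2)\right].\tag{5}$$

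The amplitude at $\delta=0$ is that of Refs. [3,4]. The value of $\ell_0$ at $\delta=0$ is a convention that completes the definition of $g$.

We first calculate the lowest gaps, written as $vX/\ell$, where $\ell=L/2\pi$ and $v$ is the spin velocity. The series for $X$ is universal, so we may set $J_2=0$. We also introduce an exchange anisotropy $J_z/J=\cos\pi x$. On a cylinder of unit radius the chain is then a free boson perturbed by $h\int\frac{d\alpha}{2\pi}(V_++V_-)$. The normalized vertex operators $V_\pm$ have dimension $\Delta=2+y$, with $y=2x/(1-x)$. The coupling is known exactly from Eq. (2.24) of Ref. [4]:

$$h=y\,\frac{\Gamma(1+y/2)}{\Gamma(1-y/2)}\left[\frac{\Gamma(\frac12+\frac1{2x})}{2\sqrt\pi\,\ell\,\Gamma(1+\frac1{2x})}\right]^y.\tag{6}$$

Near $x=0$ the gaps are power series in two running couplings $u=g_\parallel/2$ and $w=|g_\perp|/2$. In Zamolodchikov's scheme [4,7] these obey exactly $\dot u=-2w^2/(1-u)$ and $\dot w=-2uw/(1-u)$, with the solution

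$$u^2-w^2=x^2,\qquad \frac1{2x}\,{\rm artanh}\frac xu+\frac12\ln 2w=t.\tag{7}$$

The isotropic limit is $u=w=g/2$.

The integration constant in $t$ needs care. It is fixed by the couplings at a microscopic scale, which are smooth in $J_z$ and hence in $x^2$. Shifting $t$ by a power series in $x^2=u^2-w^2$ preserves power series in $u$ and $w$, whereas a shift odd in $x$ does not. We therefore take $t=\ln(\ell/\ell_0)$ with $\ell_0$ independent of $x$. Eliminating $\ell$ from Eq. (6) with Stirling's series gives

$$\begin{aligned}h&=A(x)\,w\left(\frac{2x}{u+x}\right)^{1/(1-x)},\\ \ln A&=-\ln(1-x)-\frac{\zeta_3y^3}{12}-y\left(\frac x4-\frac{x^3}{24}\right)+O(x^5).\end{aligned}\tag{8}$$

We need three gaps. We write $X_1$ for the $S^z=\pm1$ states, $X_e-X_o$ for the third member of the triplet, and $X_e+X_o$ for the singlet. All integrals below are defined by analytic continuation, which removes the bulk energy. With $\gamma(a)=\Gamma(a)/\Gamma(1-a)$, the basic one is

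$$\int\frac{d^2z}{2\pi}\frac{z^{p-1}\bar z^{\bar p-1}}{|1-z|^{2\Delta}}=\frac{\gamma(1-\Delta)\,\Gamma(p)\,\Gamma(\Delta-\bar p)}{2\,\Gamma(1-\bar p)\,\Gamma(1-\Delta+p)}.\tag{9}$$

The second-order shift of the lowest state with $S^z=m$ is $-h^2$ times this integral at $p=\Delta/2+m$, $\bar p=\Delta/2-m$. For $m=0$ the integral is $y\Omega/[8(1+y)^2]$, and for $m=1$ it is $(1+y/2)^2\Omega/[2y(1+y)^2]$, where $\Omega=1+\zeta_3y^3/2+O(y^5)$. Hence

$$X_1=\frac{1-x}2-\frac{h^2\,\Omega}{2y(1+y)}+O(h^4).\tag{10}$$

The other two levels are the even and odd combinations of two states $|\pm\rangle$ of dimension $\Delta/4$, with $\langle-|V_-|+\rangle=1$. We need their energies to third order. To regulate the degeneracy, fix $V_+$ at time zero and integrate each $V_-$ over the cylinder with weight $e^{\nu\tau}$.

One insertion, between $\langle+|$ and $|+\rangle$, gives a function $\Sigma(\nu)$ equal to Eq. (9) at $p=\bar p=\nu/2$. Two insertions, between $\langle-|$ and $|+\rangle$, give a function $T(\nu)$ equal to $1/4\pi^2$ times the Dotsenko-Fateev integral [8]

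$$\begin{aligned}&\frac12\int d^2z_1d^2z_2\,|z_1-z_2|^{4\rho}\prod_{i=1,2}|z_i|^{2a}|1-z_i|^{2b}\\ &\quad=\pi^2\frac{\gamma(2\rho)}{\gamma(\rho)}\prod_{l=0,1}\gamma(1+a+l\rho)\,\gamma(1+b+l\rho)\,\gamma\big(-1-a-b-(1+l)\rho\big)\end{aligned}$$

at $a=\nu/2-1$, $b=-\Delta$, $\rho=\Delta/2$. Thus

$$\Sigma=\frac{\gamma(\frac\nu2)\,\gamma(\Delta-\frac\nu2)}{2\gamma(\Delta)},\qquad T=\frac{\gamma(\frac\nu2)\gamma(-\frac\nu2)\,\gamma(\frac{\Delta+\nu}2)\gamma(\frac{\Delta-\nu}2)}{4\gamma(\frac\Delta2)^2}.\tag{11}$$

To extract the energies, define $S_\pm(\nu)=\sum_k'|\langle k|V_\pm|+\rangle|^2/(E_k-\nu)$. Here $E_k$ is measured from $\Delta/4$, and the degenerate state is omitted. Separating the states $|\pm\rangle$ in each time ordering gives

$$\begin{aligned}\Sigma&=\nu^{-1}+S_+(\nu)+S_-(-\nu),\\ T&=-\nu^{-2}+\nu^{-1}\left[S_+(-2\nu)-S_+(2\nu)+S_-(\nu)-S_-(-\nu)\right]+T_{\rm reg}(\nu),\end{aligned}$$

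where $T_{\rm reg}$ contains only nondegenerate intermediate states. The Rayleigh-Schrödinger coefficient of $h^2$ is $-S_+(0)-S_-(0)$, and that of $\pm h^3$ is

$$T_{\rm reg}(0)-S_+'(0)-S_-'(0)=\lim_{\nu\to0}\left[T+\nu^{-2}+3\,\partial_\nu(\Sigma-\nu^{-1})\right].$$

Let $\tilde\gamma(y)=e^{2\gamma_Ey}\gamma(2+y)=y(1+y)^2[1-\frac23\zeta_3y^3+O(y^5)]$. Expanding Eq. (11) in $\nu$ and subtracting the ground-state shift, we obtain

$$\begin{aligned}X_e&=\frac\Delta4+h^2\left[\frac{\tilde\gamma'}{2\tilde\gamma}+\frac{y\,\Omega}{8(1+y)^2}\right]+O(h^4),\\ X_o&=h+h^3\left[\frac1{y^2}+\frac{\zeta_3y}2+\frac{3\tilde\gamma''}{8\tilde\gamma}+O(y^3)\right]+O(h^5).\end{aligned}\tag{12}$$

Through total degree five, the same gaps must have the form

$$\begin{aligned}X_1&=\tfrac12(1-u)+w^2F(u)+w^4(a_0+a_1u),\\ X_e&=\tfrac12(1-u)^{-1}+w^2D(u)+w^4(b_0+b_1u),\\ X_o&=wA(u)+w^3B(u)+c_0w^5.\end{aligned}\tag{13}$$

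We compare this with Eqs. (10) and (12) at fixed $x$, using $u=x+w^2/2x+\dots$ and $h=Aw\{1-w^2/[4x^2(1-x)]+\dots\}$. All poles in $x$ cancel, and to the required order

$$\begin{aligned}A&=1+u+\tfrac12u^2-\tfrac23\zeta_3u^3-\left(\tfrac7{24}+\tfrac83\zeta_3\right)u^4,\\ F&=\tfrac14+\left(\tfrac14-\tfrac23\zeta_3\right)u^2-\left(\tfrac16+\tfrac43\zeta_3\right)u^3,\\ D&=\tfrac34-\tfrac12u-\left(\tfrac32+\tfrac{13}3\zeta_3\right)u^2-\left(\tfrac73+\tfrac{56}3\zeta_3\right)u^3,\\ B&=-\tfrac12-\left(\tfrac94+\tfrac{13}3\zeta_3\right)u-\left(\tfrac54+\tfrac{88}3\zeta_3\right)u^2.\end{aligned}\tag{14}$$

The five remaining constants follow from symmetry. The triplet must be degenerate at $u=w$, which is the kind of condition used for correlation functions in Ref. [5].

Two more conditions come from first order in $J_z-J$. The anisotropy is a multiple of $H$, which only rescales $v$, plus a rank-two tensor. By the Wigner-Eckart theorem the tensor shifts neither a singlet nor the mean of a triplet. According to Eq. (7), varying $x^2$ at fixed $t$ moves the couplings along $\mathcal D=(2-3u)\partial_u-\partial_w$. At $u=w$ we therefore have

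$$X_1=X_e-X_o,\qquad \mathcal D(X_e+X_o)=0,\qquad \mathcal D(2X_1+X_e-X_o)=0.\tag{15}$$

The terms of degree at most three contain no unknowns, and they satisfy all three conditions. Degree four gives three equations for two unknowns:

$$a_0-b_0=1+\tfrac43\zeta_3,\qquad 4b_0=-\tfrac{11}4-\tfrac{23}3\zeta_3,\qquad 8a_0+4b_0=-\tfrac14-\tfrac{37}3\zeta_3.$$

They are consistent, with $a_0=\frac5{16}-\frac7{12}\zeta_3$. Degree five gives

$$\begin{aligned}a_1-b_1+c_0&=-\tfrac18+\tfrac{44}3\zeta_3,\\ 2b_1+5c_0&=\tfrac{17}8-\tfrac{233}3\zeta_3,\\ 4a_1+2b_1-5c_0&=-\tfrac{73}8-\tfrac{67}3\zeta_3,\end{aligned}$$

so that $a_1=-\frac54-2\zeta_3$, $b_1=-\frac12-23\zeta_3$ and $c_0=\frac58-\frac{19}3\zeta_3$. Up to $O(g^6)$, the triplet and singlet gaps of the isotropic chain are

$$\begin{aligned}X_t&=\frac12-\frac g4+\frac{g^2}{16}+\left(\frac9{256}-\frac{5\zeta_3}{64}\right)g^4-\left(\frac{17}{384}+\frac{5\zeta_3}{48}\right)g^5,\\ X_s&=\frac12+\frac{3g}4+\frac{9g^2}{16}-\left(\frac{63}{256}+\frac{45\zeta_3}{64}\right)g^4-\left(\frac{13}{128}+\frac{5\zeta_3}2\right)g^5.\end{aligned}\tag{16}$$

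Rewritten in the coupling of Eq. (4.8) of Ref. [4], our $X_t$ exceeds the third-order result given there by $g^3/32$. That reference absorbs the factor $e^{-xy/4}$ of Eq. (8) into the scale. Multiplying $A$ by $e^{cx^2}$ would violate the first condition (15) by $-cu^3/2$, so SU(2) symmetry selects the present choice.

We now relate $G$ to the gap. Map the ring to the plane by $z=e^{2\pi(v\tau+ij)/L}$, with the two spins at $z_1$ and $z_2$. Then define $\xi=s+i\alpha$ by $e^\xi=(z-z_1)/(z-z_2)$. The spins now sit at the two ends of a cylinder of unit radius, and the physical metric is $\ell(\xi)^2|d\xi|^2$ with

$$\ell(\xi)=\frac{d}{\left|4\sinh\frac\xi2\,\sinh\frac{\xi-i\theta}2\right|}.$$

With $t_d=\ln(d/\ell_0)$, the local value of $t$ is

$$t(\xi)=t_d-|s|+\sigma(\xi),\qquad \sigma=\sum_{n\ge1}\frac{e^{-n|s|}}n\left[\cos n\alpha+\cos n(\alpha-\theta)\right].\tag{17}$$

The local renormalization group [9] trades this Weyl factor for the position-dependent coupling $g(\xi)=g(t(\xi))$. Counterterms containing derivatives of $\ell$ would need a symmetry-allowed operator of dimension below two. Only the identity qualifies, and it cancels in normalized correlation functions.

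Hence $G$ is proportional to the ratio of the amplitudes for the triplet and for the vacuum to propagate along the cylinder. The cylinder ends where $\ell(\xi)$ reaches a fixed microscopic length, and the ends contribute a factor independent of $d$ and $\theta$.

The $n$th order of $-\ln G$ is the integral of a symmetric, translation-invariant kernel against $g(\xi_1)\cdots g(\xi_n)$. If this product is replaced by $\frac1n\sum_ig(\xi_i)^n$, the orders sum to the integral of the static gap. The error of the replacement is quadratic in the differences $g(\xi_i)-g(\xi_j)=O(g^2)$. Writing $\int_\xi=\int ds\,d\alpha/2\pi$, we have

$$-\ln G={\rm const}+\int_\xi X_t\big(g(\xi)\big)+\frac14\int_\xi\int_{\xi'}K(\xi-\xi')\left[g(\xi)-g(\xi')\right]^2+\dots\tag{18}$$

Here $K$ is the connected two-point function of $\mathbf J\cdot\bar{\mathbf J}$ in the unperturbed triplet, minus that in the vacuum.

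The omitted terms have density $O(g^5)$. They contribute at order $g^4$ only through the long regions $|s|\gg1$, because $\int g^5dt={\rm const}+O(g^4)$. In these regions $\sigma$ is negligible, and all nonlocal terms combine into a density $Y=M(g)\dot g^2+O(g^6)$. We therefore need $K$ at lowest order and $M$ through first order.

Both follow from the current algebra $[J^a_m,J^b_n]=i\epsilon^{abc}J^c_{m+n}+\frac m2\delta^{ab}\delta_{m,-n}$. Let $\kappa=\mathbf J_0\cdot\bar{\mathbf J}_0$, which equals $1/4$ in the triplet and $-3/4$ in the singlet. In both cases $\kappa^2=3/16-\kappa/2$. For $s>0$ the chiral correlator in a spin-1/2 primary state is

$$\langle J^a(\xi)J^b(0)\rangle=\delta^{ab}\left[\frac1{8\sinh^2(\xi/2)}+\frac14\right]+\frac i2\epsilon^{abc}J_0^c\coth\frac\xi2 .$$

Multiplying by the antichiral factor and subtracting the vacuum and disconnected parts gives

$$K=\frac3{16}\,{\rm Re}\frac1{\sinh^2(\xi/2)}-\frac{\kappa\cos\alpha}{\cosh s-\cos\alpha}.$$

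Its Fourier coefficients in $\alpha$ are, for $n\ge0$,

$$K_n(s)=\tfrac38ne^{-n|s|}-\kappa\left(e^{-n|s|}\coth|s|-\delta_{n0}\right).\tag{19}$$

For $Y$, write the perturbation as $-g_bV$, with $V=\sum_{|m|\le N}\mathbf J_m\cdot\bar{\mathbf J}_m$ and a bare coupling $g_b$. Adiabatic perturbation theory gives $Y=\dot g_b^2\sum_k'|V_{k0}|^2/(E_k-E_0)^3$ in terms of exact eigenstates, minus the same sum for the vacuum. Let $R$ be the unperturbed reduced resolvent and $\tilde V=V-\langle V\rangle$. To first order in $g_b$ the sum is

$$\langle VR^3V\rangle+g_b\left[4\langle VR\tilde VR^3V\rangle+\langle VR^2\tilde VR^2V\rangle\right].\tag{20}$$

Only the states $|m\rangle$ created by $\mathbf J_{-m}\cdot\bar{\mathbf J}_{-m}$ occur, with excitation energy $2m$. For $0<m<m'$,

$$\langle J^a_mJ^b_{m'-m}J^c_{-m'}\rangle=\tfrac{im}2\epsilon^{abc}-\delta^{ac}J_0^b+\delta^{ab}J_0^c .$$

For $m=m'$ one adds $\langle J^a_mJ^c_{-m}\rangle J^b_0$. Contracting with the antichiral factors yields

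$$\begin{aligned}\langle m|m\rangle&=\tfrac34m^2-2\kappa,\\ \langle m|\tilde V|m'\rangle&=-\tfrac32\min(m,m')^2+4\kappa+\delta_{mm'}\left[\left(\tfrac32-2\kappa\right)m-2\kappa\right].\end{aligned}$$

In each line the first term is the vacuum value and drops out. With $H_N=\sum_{m\le N}1/m$ and $4\zeta_2^2=10\zeta_4$, Eq. (20) becomes, for large $N$,

$$\zeta_3\left\{-\tfrac14\kappa+g_b\left[\kappa H_N+\tfrac5{16}\left(\tfrac32-2\kappa\right)\right]\right\}.$$

With the same cutoff, the level shift is $-\kappa g_b+\kappa H_Ng_b^2$, apart from a velocity renormalization of order $g_b^2$. The latter is common to singlet and triplet and does not affect $Y$ at this order. Matching $X_s-X_t$ from Eq. (16) gives $g_b=g+(H_N+\frac12)g^2$. The cutoff then cancels, leaving $Y=\zeta_3[-\frac14\kappa+(\frac{15}{32}-\frac98\kappa)g]\dot g^2$. For the triplet,

$$Y=-\frac{\zeta_3}{16}\left(g^4-2g^5\right)+O(g^6).\tag{21}$$

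We can now evaluate Eq. (18). From here on $g=g(d)$. The profile $t_d-|s|$ contributes $2\int^{t_d}(X_t+Y)\,dt$, and Eqs. (2), (16) and (21) give

$$\begin{aligned}-2\int^{t_d}(X_t+Y)\,dt={}&-t_d-\frac12\ln g+\frac{3g}8-\frac{g^2}{32}\\ &+\left(\frac3{128}-\frac{3\zeta_3}{32}\right)g^3+\left(-\frac{95}{3072}+\frac{35\zeta_3}{768}\right)g^4+O(g^5).\end{aligned}\tag{22}$$

Three further contributions to $-\ln G$ come from the region $|s|\lesssim1$.

The first is the expansion of $X_t$ in powers of $\sigma$. The linear term vanishes on integration over $\alpha$. With $p_n=1+\cos n\theta$, Eq. (17) gives

$$\int_\xi\sigma^2=\sum_n\frac{p_n}{n^3},\qquad\int_\xi|s|\sigma^2=\sum_n\frac{p_n}{2n^4},\qquad\int_\xi\sigma^3=\frac32\sum_{m,n}\frac{p_m+p_n+p_{m+n}-2}{mn(m+n)^2}.$$

These multiply $\ddot X_t/2$, $-\dddot X_t/2$ and $\dddot X_t/6$, respectively, where $\ddot X_t=-g^3/2-g^4/4$ and $\dddot X_t=3g^4/2$ to this order. Let $\psi_n=\sum_{k>n}k^{-2}$. We use

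$$\sum_{m+n=k}\frac1{mn}=\frac{2H_{k-1}}k,\qquad\sum_m\frac1{m(m+n)^2}=\frac{H_n}{n^2}-\frac{\psi_n}n,\qquad\sum_{m,n}\frac1{mn(m+n)^2}=\frac{\zeta_4}2 .$$

The first contribution is then

$$-\left(\frac{g^3}4+\frac{g^4}8\right)\sum_n\frac{p_n}{n^3}+g^4\left[\sum_np_n\left(\frac{3H_n}{2n^3}-\frac9{8n^4}-\frac{3\psi_n}{4n^2}\right)-\frac{3\zeta_4}8\right].\tag{23}$$

The second comes from inserting the variation $-g^2\sigma$ of the coupling into the term containing $K$. The kernel is diagonal in $n$, and the autocorrelation of the $n$th mode of $\sigma$ is $p_nn^{-2}e^{-n|s|}(|s|+1/n)$. The result is

$$\begin{aligned}&-\frac{g^4}2\sum_n\frac{p_n}{n^2}\int ds\left[K_n(s)e^{-n|s|}\left(|s|+\frac1n\right)-\frac{K_0(s)}n\right]\\ &\qquad=-\frac{g^4}2\sum_n\frac{p_n}{n^2}\left[\frac9{16n}-\frac3{8n^2}-\frac{\psi_n}4+\frac{H_n}{2n}\right].\end{aligned}\tag{24}$$

The third comes from the cusp of $t_d-|s|$. The density $Y$ accounts for a squared difference $(s-s')^2$. When $s$ and $s'$ have opposite signs, the true value $(|s|-|s'|)^2$ is smaller by $4|ss'|$. This gives

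$$-\frac{g^4}3\int_0^\infty K_0(s)\,s^3ds=\frac{\zeta_4}{16}g^4.\tag{25}$$

With $e_n=4H_n/n^3-3/n^4-2\psi_n/n^2$, the sum of Eqs. (23)–(25) is

$$-\left(\frac{g^3}4+\frac{13g^4}{32}\right)\left[\zeta_3+C_3(\theta)\right]+\frac5{16}g^4\left[\sum_np_ne_n-\zeta_4\right].\tag{26}$$

Squaring the series for $C_2$ and using partial fractions gives $C_2^2=\zeta_4/2-\sum_ne_n\cos n\theta$. Since $C_2(0)=0$, the last bracket in Eq. (26) equals $-C_2(\theta)^2$. Subtracting Eq. (26) from Eq. (22) yields Eqs. (3) and (4).

At $\theta=0$ the first three orders of the exponential in Eq. (3) are

$$1+\tfrac38g+\tfrac5{128}g^2+\left(\tfrac{21}{1024}+\tfrac{13}{32}\zeta_3\right)g^3 .$$

This is the result of Ref. [5], recovered here by a different method. The new coefficient, for the infinite chain and for the geometry of Ref. [2], is

$$f_4(0)=\frac{2636\,\zeta_3-95}{3072}\approx1.0005,\qquad f_4(\pi)=\frac{452\,\zeta_3-95}{3072}\approx0.1459.\tag{27}$$

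The chord rule of Ref. [6] holds through order $g^2$ and fails beyond it.

It remains to derive the slopes in Eq. (5). The two constants depend only on the local Hamiltonian, so we may use the infinite chain. To first order, the second-neighbor exchange is known to be generated by a boosted conserved charge [10,11]. We apply this transformation to the spin operators.

Set $J=1$, let $H_1$ be the nearest-neighbor Hamiltonian, and define $q_j=\mathbf S_{j-1}\cdot(\mathbf S_j\times\mathbf S_{j+1})$ and $W_j=(\mathbf S_{j-1}\times\mathbf S_j)\cdot(\mathbf S_{j+1}\times\mathbf S_{j+2})$. Direct commutation gives

$$i[H_1,\mathbf S_j\cdot\mathbf S_{j+1}]=q_j-q_{j+1},\qquad i[H_1,q_j]=I_{j-1}-I_j,$$

where $I_j=W_j+\frac12\mathbf S_j\cdot\mathbf S_{j+1}$. The charge $Q_4=\sum_j(W_j+\frac14\mathbf S_j\cdot\mathbf S_{j+2})$ commutes with $H_1$ [12]. With $\mathcal B=\sum_jjq_j$ we have $i[H_1,\mathcal B]=\sum_jI_j$, and hence

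$$\sum_j\mathbf S_j\cdot\mathbf S_{j+2}=4Q_4+2H_1+4i[\mathcal B,H_1].\tag{28}$$

The first two terms do not change the eigenstates. To first order in $\delta$, ground-state averages are therefore obtained by the replacement $\mathbf S_j\to\mathbf S_j-4\delta\,i[\mathcal B,\mathbf S_j]$. With $Q=\sum_jq_j$,

$$i[\mathcal B,\mathbf S_j]=j\,i[Q,\mathbf S_j]+\mathbf R^+_j+\mathbf R^-_j,\qquad \mathbf R_j^\pm=(\mathbf S_{j\pm1}\times\mathbf S_{j\pm2})\times\mathbf S_j.\tag{29}$$

The operator $Q$ is the energy current. In the Lorentz-invariant continuum theory it equals $v^2$ times the momentum, with $v=\pi/2$. It thus acts on the staggered field as $i[Q,\mathbf n]=-v^2\partial_j\mathbf n$.

Normalize $\mathbf n$ so that $\mathbf S_j$ contains $(-1)^j\mathbf n$. By reflection symmetry, both $\mathbf R_j^\pm$ contain $\eta(-1)^j\mathbf n$ with the same constant $\eta$. This constant is fixed by the lattice identity

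$$i[H_1,\mathbf S_0\times\mathbf S_1]=\tfrac12(\mathbf S_0-\mathbf S_1)+\mathbf R_0^+-\mathbf R_1^-.$$

The left side is a time derivative and cannot contain the lowest vector field $\mathbf n$ itself. Hence $1+2\eta=0$, and the replacement becomes $\mathbf n\to(1+4\delta+\pi^2\delta\,j\partial_j)\mathbf n$. To first order, then,

$$G(r;\delta)=(1+8\delta)\,G\big((1+\pi^2\delta)r;\,0\big).\tag{30}$$

Comparison with Eq. (3) gives Eq. (5).

These formulas can be compared with the diagonalization data in Table I of Ref. [2] without fitting any parameter. We remove the uniform part by averaging $r|\langle S_0^zS_r^z\rangle|$ over $r=L/2=14,15,16$ with weights $\frac14,\frac12,\frac14$. The slope in $J_2$ is estimated by polynomial interpolation through the first four, or all five, tabulated couplings. At $L=30$ and $J_2=0$, Eq. (2) gives $g=0.1895$.

| Quantity | From the data of Ref. [2] | Eqs. (3)–(5) |
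|---|---|---|
| $rG$ | $0.2460$ | $0.2457$ |
| $J\,\partial\ln G/\partial J_2$ | $-0.97$ or $-1.00$ | $-0.98$ |

*Table I. The alternating correlation function and its slope at $r=15$, $L=30$, $J_2=0$.*

The remaining difference of $0.1\%$ in $rG$ is compatible with the omitted power corrections, since $1/d^2\approx0.01$. The data test the slope in Eq. (30). They do not resolve the fourth-order term, which is only $0.02\%$ here, so that term rests on the derivation above.

In conclusion, we have extended the logarithmic expansion of the alternating correlation function to relative order $g^4$. This is one order beyond Ref. [5] on the infinite chain and three beyond Ref. [6] on a ring. The form fitted in Ref. [2] is the leading term of Eq. (3) at $\theta=\pi$, and its two constants are now known analytically through first order in $J_2$. Their higher orders in $J_2$ remain open, and we have not improved the value of $J_2^{\rm crit}$.

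---

**References**

[1] I. Affleck, D. Gepner, H. J. Schulz and T. Ziman, J. Phys. A **22**, 511 (1989); T. Giamarchi and H. J. Schulz, Phys. Rev. B **39**, 4620 (1989); R. R. P. Singh, M. E. Fisher and R. Shankar, Phys. Rev. B **39**, 2562 (1989).

[2] S. Eggert, Phys. Rev. B **54**, R9612 (1996); cond-mat/9602026.

[3] I. Affleck, J. Phys. A **31**, 4573 (1998).

[4] S. Lukyanov, Nucl. Phys. B **522**, 533 (1998); cond-mat/9712314.

[5] S. Lukyanov and V. Terras, Nucl. Phys. B **654**, 323 (2003); hep-th/0206093. Section 5 of that paper corrects Section 5 of Ref. [4].

[6] V. Barzykin and I. Affleck, J. Phys. A **32**, 867 (1999); cond-mat/9810075.

[7] Al. B. Zamolodchikov, Int. J. Mod. Phys. A **10**, 1125 (1995).

[8] Vl. S. Dotsenko and V. A. Fateev, Nucl. Phys. B **251**, 691 (1985).

[9] H. Osborn, Nucl. Phys. B **363**, 486 (1991).

[10] T. Bargheer, N. Beisert and F. Loebbert, J. Phys. A **42**, 285205 (2009); arXiv:0902.0956.

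[11] F. M. Surace and O. Motrunich, Phys. Rev. Research **5**, 043019 (2023); arXiv:2302.12804.

[12] M. P. Grabowski and P. Mathieu, Ann. Phys. (N.Y.) **243**, 299 (1995).
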